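\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumerate,geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nematic elastomer membranes with arbitrary Frank modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

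\begin{document}
\maketitle

\begin{abstract}
Cesana, Plucinsky and Bhattacharya found the $\Gamma$-limit of a thin sheet of nematic elastomer under the assumption that the Frank modulus $\kappa_h$ vanishes with the thickness $h$. We remove this assumption. For anisotropic chains, their energies $\Gamma$-converge if and only if $\kappa_h$ has a limit $\kappa\in[0,\infty]$, and different values of $\kappa$ give different limits, all of which we identify. For $0<\kappa<\infty$, wrinkling lowers the growth of the Frank energy from quadratic to linear. The director is then a field of bounded variation, and it can jump across walls whose energy is an explicit line tension times the angle of rotation. We also treat the full Oseen--Frank energy, where the wall is of splay, twist or bend type, and where the tension vanishes in the absence of saddle-splay. The bulk density of the limit is a quasiconvex envelope. In a two-constant family of Frank energies we compute it above a sharp threshold for the bend constant, and show that below this threshold it is not polyconvex.
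\end{abstract}

\tableofcontents

\section{Introduction}

A nematic elastomer is a rubber whose polymer network carries rod-like molecules with a common orientation, the director. The network is stretched along the director and the director is free to turn, so the material can accommodate many deformations at little cost by forming stripe domains \cite{WT}. The usual model has two terms. One is the entropic energy of Bladon, Terentjev and Warner \cite{BTW}, with shear modulus $\mu$ and chain anisotropy $r$. The other is the Frank energy, which penalizes gradients of the director in the deformed body. DeSimone and Dolzmann \cite{DD} computed the relaxation of the first term alone.

Thin sheets can also wrinkle. For ordinary rubber this leads to tension field theory \cite{Pip}. Membrane theories were derived by $\Gamma$-convergence by Le Dret and Raoult \cite{LR} and, for incompressible materials, by Conti and Dolzmann \cite{CD}. Cesana, Plucinsky and Bhattacharya \cite{CPB} included a Frank energy whose modulus $\kappa_h$ tends to zero with the thickness $h$. They proved that it leaves no trace in the limit \cite[Theorem 4.1]{CPB}, and they computed the limiting density $W^{mem}$ \cite[Theorem 5.1]{CPB}.

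Subsequent work has addressed the control of wrinkling \cite{PB}, the bending regime \cite{BPP}, and membranes with determinant constraints in the presence of fracture \cite{MR} or in the setting of Young measures \cite{NPS}. Two papers keep a director gradient term of this type at leading order and are the closest to ours. Davoli, Kru\v{z}\'ik, Piovano and Stefanelli \cite{DKPS} treat magnetoelastic films with a second-gradient energy, which rules out fine wrinkles. Mora-Corral and Oliva \cite{MO} treat bulk nematic elastomers with superquadratic growth and no cavitation, and find that the elastic and Frank terms relax separately. We know of no membrane limit for the model of \cite{CPB} without the hypothesis $\kappa_h\to0$.

Our aim is to find this limit for every $\kappa=\lim\kappa_h\in[0,\infty]$, that is, for every ratio of the length $\sqrt{\kappa_h/\mu}$ to the lateral size of the sheet. One might expect a surface Frank energy, quadratic in $\nabla n$, to be added to the elastic energy. The following heuristic shows why this does not happen. Let the director turn through an angle $\theta$ across a strip of reference width $\eps$, and stretch the strip across its width, along the director, by a factor $\lambda$. The energy per unit length is about
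\[
\tfrac{\mu}{2}r^{-2/3}\lambda^2\eps+\kappa\,\frac{\theta^2}{\lambda^2\eps}.
\]
Its minimum over $\lambda$ is $\sqrt{2\mu\kappa}\,r^{-1/3}\theta$, whatever the value of $\eps$. The extra length $\lambda\eps\sim\sqrt\eps$ can be stored in folds that disappear in the limit. Thus the director can jump at finite cost.

We prove in Theorems \ref{th:main} and \ref{th:joint} that for $0<\kappa<\infty$ the limit is
\[
\int_\omega W_\kappa(\nabla y,n,\nabla n)\,dx+\sigma|D^cn|(\omega)+\sigma\int_{J_n}d(n^+,n^-)\,d\cH^1,\qquad n\in BV(\omega,\Sp).
\]
Here $d$ is the geodesic distance, and $W_\kappa$ is a quasiconvex envelope taken jointly in the two gradients. For the model of \cite{CPB}, $\sigma=\sqrt{2\mu\kappa}\,r^{-1/3}$. Formula \eqref{eq:gamma} gives $\sigma$ for a general Oseen--Frank energy. For $\kappa=\infty$ the sheet is a single domain. For $\sigma=0$ we recover the limit of \cite{CPB}. Theorem \ref{th:sharp} shows that the hypothesis $\kappa_h\to0$ is necessary for that limit in the one-constant model with $r\neq1$.

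In Theorem \ref{th:energy} we compute $W_\kappa$ near taut states. We compute it everywhere for a two-constant family of Frank energies, provided the ratio of the bend constant to the splay constant is at least $r$. Below this threshold, and in particular for the one-constant energy with $r>1$, we prove that $W_\kappa$ is not polyconvex. The method used in \cite{CPB,DD}, which matches laminates with a polyconvex bound, therefore cannot determine it, and we do not have a closed formula for all arguments in that case.

The proofs use several known devices. The lower bound follows the blow-up method of Fonseca and M\"uller \cite{FM}. The known $BV$ relaxation theorems for sphere-valued maps \cite{ACL,BM} do not apply directly, because our density also depends quadratically on $\nabla y$. We deal with this by a surgery based on the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}. The recovery sequence combines the incompressible extension of \cite{CD}, corrugations in the manner of Gromov \cite{Gro}, tangential relaxation as in \cite{DFMT}, and the averaged projection of Hardt and Lin \cite{HL}.

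Section \ref{sec:prel} collects notation and tools, and Section \ref{sec:model} describes the model. Section \ref{sec:mem} derives the membrane theory, and Section \ref{sec:energy} studies its bulk density. Section \ref{sec:dep} compares the limits for different $\kappa$. An approximation lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We write $|X|$, $\|X\|$ and $|X|_*$ for the Frobenius norm, the operator norm and the sum of the singular values of a matrix. They agree on matrices of rank one. We set $X:Y=\Tr X^TY$, and we order symmetric matrices as quadratic forms. For $n\in\Sp$ and $v\in\R^3\setminus\{0\}$, let $\Pi_n=I-n\otimes n$ and $\pi(v)=v/|v|$, so that $\nabla\pi(v)=\Pi_{\pi(v)}/|v|$. On positive definite $2\times2$ matrices, let
\[
\phi(G)=\Tr G+\frac1{\det G}-3 .
\]
This function is convex and non-negative. Throughout, $\omega\subset\R^2$ is a bounded connected Lipschitz domain and $Q=(0,1)^2$.

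We use the following facts from \cite{Dac}. A real-valued quasiconvex function is rank-one convex. If $f:\R^{m\times2}\to[0,\infty)$ is continuous, the largest quasiconvex function below $f$ is
\begin{equation}\label{eq:qc}
f^{qc}(X)=\inf\Big\{\int_Qf(X+\nabla\varphi)\,dx:\varphi\in C_c^\infty(Q,\R^m)\Big\}.
\end{equation}
If also $C^{-1}|X|^2-C\le f(X)\le C(1+|X|^2)$, then $\int_\omega f^{qc}(\nabla y)$ is the lower semicontinuous envelope of $\int_\omega f(\nabla y)$ on $H^1$ with respect to $L^2$ convergence.

For $BV$ functions we follow \cite{AFP}. If $n\in BV(\omega,\Sp)$, then $Dn$ is the sum of $\nabla n\,\cL^2$, a Cantor part $D^cn$, and a jump part $(n^+-n^-)\otimes\nu\,\cH^1|_{J_n}$. We have $(\nabla n)^Tn=0$ a.e. By Alberti's theorem \cite{Alb}, $dD^cn/d|D^cn|$ has rank one $|D^cn|$-a.e. We set
\[
\tau_n=|D^cn|+d(n^+,n^-)\,\cH^1|_{J_n}.
\]

The first lemma is Pipkin's wrinkling argument \cite{Pip}.

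\begin{lemma}\label{lem:wrinkle}
Let $m\ge2$ and let $q:\R^{m\times2}\to\R$ be rank-one convex. If $G\ge H^TH$, then $q(H)\le\sup\{q(H'):H'^TH'=G\}$.
\end{lemma}

\begin{proof}
Write $H=TG^{1/2}$ with $\|T\|\le1$. Then $T=t_1u_1\otimes v_1+t_2u_2\otimes v_2$ with orthonormal pairs $(u_i)$, $(v_i)$ and $|t_i|\le1$. Since $q(TG^{1/2})$ is convex in each $t_i$, it is bounded by its maximum over $t_i=\pm1$. At these values $T^TT=I$.
\end{proof}

\begin{lemma}[Conti and Dolzmann \cite{CD}; see {\cite[Lemma 4.8]{CPB}}]\label{lem:CD}
Let $y,c\in C^\infty(\bar\omega,\R^3)$ satisfy $\det(\nabla y|c)=1$. There are $h_0>0$ and $v\in C^\infty(\bar\omega\times(-h_0,h_0),\R^3)$ with $v(\cdot,0)=y$, $\det\nabla v=1$ and $|\nabla v-(\nabla y|c)|\le C|x_3|$.
\end{lemma}

\begin{lemma}[Ball construction \cite{Jer,San}]\label{lem:ball}
Let $T>0$, and let $g\ge0$ be an integrable Borel function on $\R^2$. Any finite family of closed discs with total radius $R$ can be covered by disjoint closed discs $\Delta_i$ of radii $R_i$, each containing a disc of the family, such that
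\[
\sum_iR_i\le R\exp T,\qquad\sum_iR_i\int_{\partial\Delta_i}g\,d\cH^1\le\frac1T\int_{\R^2}g\,dx .
\]
\end{lemma}

\begin{proof}
Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of theirs. When the discs are disjoint, dilate each about its centre according to $\dot R_i=R_i$. There are finitely many mergers, and the total radius at time $t$ is $R\exp t$. The annuli swept out do not overlap, so $\int_0^T\sum_iR_i\int_{\partial\Delta_i}g\,d\cH^1dt\le\int g$. Choose a time at which the integrand is at most its mean.
\end{proof}

The last lemma is a variant of the density results in \cite{ACL,BM}. It is proved in the Appendix.

\begin{lemma}\label{lem:approx}
For $n\in BV(\omega,\Sp)$ there are $n_j\in C^\infty(\bar\omega,\Sp)$ with $n_j\to n$ in $L^1$ and
\[
\limsup_{j\to\infty}\int_\omega|\nabla n_j-\nabla n|_*\,dx\le\tau_n(\omega).
\]
In particular, smooth maps are dense in $W^{1,1}(\omega,\Sp)$.
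\end{lemma}

\section{Model of nematic elastomers}\label{sec:model}

Let $\mu>0$ and $r>0$. The range considered in \cite{CPB} is $r\ge1$. For $\mathbf F\in\R^{3\times3}$ and $n\in\Sp$, the entropic energy is
\[
W^e(\mathbf F,n)=\begin{cases}\frac\mu2\big(|\ell_n^{-1/2}\mathbf F|^2-3\big)&\text{if }\det\mathbf F=1,\\+\infty&\text{otherwise,}\end{cases}
\qquad\ell_n=r^{-1/3}\big(I+(r-1)n\otimes n\big).
\]
It is non-negative because $\det\ell_n=1$.

Let $N$ be the gradient of the director in the deformed configuration, so that $N^Tn=0$. The Oseen--Frank energy is a modulus times
\[
V(n,N)=k_1(\divg n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2+k_{24}\big(\Tr N^2-(\Tr N)^2\big).
\]
In any orthonormal frame $(e_1,e_2,n)$ the third row of $N$ vanishes, and
\begin{equation}\label{eq:V}
\begin{split}
V(n,N)={}&k_1(N_{11}+N_{22})^2-2k_{24}N_{11}N_{22}\\
&+k_2(N_{12}-N_{21})^2+2k_{24}N_{12}N_{21}+k_3(N_{13}^2+N_{23}^2).
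\end{split}
\end{equation}
We assume $k_1,k_2,k_3>0$ and $0\le k_{24}\le2\min\{k_1,k_2\}$. The last condition is Ericksen's condition for $V\ge0$ \cite{Eri}. The one-constant energy $V=|N|^2$ of \cite{CPB} has $k_1=k_2=k_3=k_{24}=1$.

For $0\le\kappa<\infty$, define
\begin{equation}\label{eq:gamma}
\sigma=\sqrt{2\mu\kappa\gamma},\qquad
\gamma=\min\Big\{r^{1/3}k_{24}\Big(2-\frac{k_{24}}{k_1}\Big),\ r^{1/3}k_{24}\Big(2-\frac{k_{24}}{k_2}\Big),\ r^{-2/3}k_3\Big\}.
\end{equation}
The three entries correspond to splay, twist and bend. By \eqref{eq:V}, $\gamma>0$ exactly when $V$ is positive definite. The next lemma shows that $\sigma$ is the least cost of turning the director.

\begin{lemma}\label{lem:sigma}
Let $n\in\Sp$.
\begin{enumerate}[(i)]
\item If $F$ is any matrix with three rows and $N^Tn=0$, then $\frac\mu2|\ell_n^{-1/2}F|^2+\kappa V(n,N)\ge\sigma\|NF\|$.
\item If $\sigma>0$ and $b\perp n$ is a unit vector, there are $e\in\R^3$ and $N$ with $N^Tn=0$, $Ne=b$ and $\frac\mu2|\ell_n^{-1/2}e|^2+\kappa V(n,N)=\sigma$.
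\end{enumerate}
\end{lemma}

\begin{proof}
Minimizing \eqref{eq:V} over the second row of $N$ gives
\begin{equation}\label{eq:row}
V(n,N)\ge k_{24}\Big(2-\frac{k_{24}}{k_1}\Big)N_{11}^2+k_{24}\Big(2-\frac{k_{24}}{k_2}\Big)N_{12}^2+k_3N_{13}^2\ge\gamma|\ell_n^{1/2}N^Te_1|^2 .
\end{equation}
Given a unit vector $\xi$, choose the frame so that $NF\xi=|NF\xi|e_1$. Then
\[
\sqrt\gamma\,|NF\xi|=\sqrt\gamma\,(\ell_n^{1/2}N^Te_1)\cdot(\ell_n^{-1/2}F\xi)\le\sqrt{V(n,N)}\,|\ell_n^{-1/2}F|,
\]
and (i) follows from the arithmetic--geometric mean inequality.

For (ii), take $e_1=b$. Let $e$ be $e_1$, $e_2$ or $n$, according to which entry in \eqref{eq:gamma} is smallest. Let $N$ have first row $e$ and the optimal second row. This row is a multiple of $e_2$, a multiple of $e_1$, or zero, respectively. Hence $Ne=b$ and $V(n,N)|\ell_n^{-1/2}e|^2=\gamma$. Now replace $(e,N)$ by $(se,N/s)$, with $s$ chosen to make the two terms equal.
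\end{proof}

\section{Membrane theory}\label{sec:mem}

\subsection{Framework}

We rescale the sheet $\omega\times(-h/2,h/2)$ to $\Omega=\omega\times(-1/2,1/2)$, and write $\nabla_h=(\nabla'|h^{-1}\partial_3)$. For $y\in H^1(\Omega,\R^3)$ and $n\in W^{1,1}(\Omega,\Sp)$, the energy per unit thickness is
\[
\tilde\cI^h(y,n)=\int_\Omega\Big(W^e(\nabla_hy,n)+\kappa_hV\big(n,\nabla_hn(\nabla_hy)^{-1}\big)\Big)dz
\]
if $\det\nabla_hy=1$ a.e., and $+\infty$ otherwise. Set $\cI^h(y)=\inf_n\tilde\cI^h(y,n)$. For $V=|N|^2$ these are the functionals of \cite{CPB}. As there, deformations are not required to be injective. We identify fields independent of $z_3$ with fields on $\omega$.

Let $\cT$ be the set of triples $(F,n,B)$ with $F,B\in\R^{3\times2}$, $n\in\Sp$ and $B^Tn=0$. For $\gamma>0$ and $0<\kappa<\infty$, define on $\cT$
\begin{equation}\label{eq:w}
w_\kappa(F,n,B)=\frac\mu2\phi(F^T\ell_n^{-1}F)+\kappa\min\{V(n,N):N^Tn=0,\ NF=B\}
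\end{equation}
if $\rank F=2$, and $w_\kappa=+\infty$ otherwise. The first term is $\min_cW^e((F|c),n)$. Indeed, if $H_1,H_2$ are the columns of $\ell_n^{-1/2}F$, the minimum is attained at $c=\ell_n^{1/2}(H_1\times H_2)/|H_1\times H_2|^2$. The minimizer $N$ in the second term is unique. Both $c$ and $N$ depend smoothly on $(F,n,B)$.

We need three relaxed densities.
\begin{itemize}
\item For fixed $n$, $W_\kappa(\cdot,n,\cdot)$ is the largest real-valued quasiconvex function below $w_\kappa(\cdot,n,\cdot)$. Here the pairs $(F,B)$ with $B^Tn=0$ are identified with $\R^{5\times2}$.
\item $W_\infty(F,n)=\inf\{\frac\mu2\phi(G):G\ge F^T\ell_n^{-1}F,\ G>0\}$. This is the neo-Hookean tension field energy of $\ell_n^{-1/2}F$.
\item $W^{mem}$ is the largest real-valued quasiconvex function below $W_{2D}(F)=\inf_{c,n}W^e((F|c),n)$. For $r\ge1$ it is given explicitly in \cite[Theorem 5.1]{CPB}.
\end{itemize}
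The set $\{(H,G):G\ge H^TH,\ G>0\}$ is convex, so $W_\infty$ is convex in $F$. It is continuous, and
\begin{equation}\label{eq:Winf}
\tfrac\mu2\big(|\ell_n^{-1/2}F|^2-3\big)\le W_\infty(F,n)\le\tfrac\mu2|\ell_n^{-1/2}F|^2 .
\end{equation}

For $y\in H^1(\omega,\R^3)$, let
\begin{align*}
\cE_\kappa(y,n)&=\int_\omega W_\kappa(\nabla y,n,\nabla n)\,dx+\sigma\,\tau_n(\omega)&&\text{if }n\in BV(\omega,\Sp),\quad0<\kappa<\infty,\\
\cE_\infty(y,n)&=\int_\omega W_\infty(\nabla y,n)\,dx&&\text{if }n\text{ is constant}.
\end{align*}
These functionals are $+\infty$ on all other pairs, including those that depend on $z_3$.

\subsection{The membrane limit}

\begin{theorem}\label{th:main}
Let $\kappa_h\ge0$ and $\kappa_h\to\kappa\in[0,\infty]$ as $h\to0$. If $\kappa=\infty$, assume $\gamma>0$. Then $\cI^h$ is equicoercive up to translations and $\Gamma$-converges with respect to weak convergence in $H^1(\Omega,\R^3)$. The limit is $+\infty$ unless $\partial_3y=0$, in which case it is
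\begin{enumerate}[(a)]
\item $\displaystyle\cJ_0(y)=\int_\omega W^{mem}(\nabla y)\,dx$, if $\kappa=0$, or if $\kappa<\infty$ and $\gamma=0$;
\item $\displaystyle\cJ_\kappa(y)=\min_{n\in BV(\omega,\Sp)}\cE_\kappa(y,n)$, if $0<\kappa<\infty$ and $\gamma>0$;
\item $\displaystyle\cJ_\infty(y)=\min_{n\in\Sp}\int_\omega W_\infty(\nabla y,n)\,dx$, if $\kappa=\infty$ and $\gamma>0$.
\end{enumerate}
\end{theorem}

We deduce this from a statement that keeps track of the director.

\begin{theorem}\label{th:joint}
Let $\gamma>0$ and $\kappa_h\to\kappa\in(0,\infty]$.
\begin{enumerate}[(i)]
\item If $\tilde\cI^h(y_h,n_h)\le C$, then along a subsequence $y_h-\fint_\Omega y_h\rightharpoonup y$ in $H^1$ and $n_h\to n$ in $L^1$, where $\cE_\kappa(y,n)<\infty$.
\item If $y_h\rightharpoonup y$ in $H^1$ and $n_h\to n$ in $L^1$, then $\liminf_{h\to0}\tilde\cI^h(y_h,n_h)\ge\cE_\kappa(y,n)$.
\item If $\cE_\kappa(y,n)<\infty$, there are $(y_h,n_h)\in C^\infty(\bar\Omega,\R^3\times\Sp)$ with $y_h\rightharpoonup y$ in $H^1$, $n_h\to n$ in $L^1$ and $\limsup_{h\to0}\tilde\cI^h(y_h,n_h)\le\cE_\kappa(y,n)$.
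\end{enumerate}
\end{theorem}

\begin{remark}
For the one-constant energy $\gamma>0$, so Theorem \ref{th:main} covers every $\kappa\in[0,\infty]$. The case $\kappa=0$, $r\ge1$ is \cite[Theorem 4.1]{CPB}.

The three-constant energy written down in \cite{CPB} has $k_{24}=0$, and hence $\gamma=0$. For it, the limit is $\cJ_0$ for every bounded family $\kappa_h$. The two forms of the Frank energy are therefore not interchangeable when $\kappa>0$. Although the saddle-splay term is a null Lagrangian, it matters here because the faces of the sheet are free. We do not treat $\gamma=0$ together with $\kappa_h\to\infty$.
\end{remark}

The two proofs below rely on Lemma \ref{lem:W} and Propositions \ref{prop:lb} and \ref{prop:ub}, which are proved in the following subsections.

\begin{proof}[Proof of Theorem \ref{th:joint}]
An energy bound controls $\nabla_hy_h$ in $L^2$. By Lemma \ref{lem:sigma}(i) it also controls $\sqrt{\kappa_h}\,\nabla_hn_h$ in $L^1$. So a subsequence converges as in (i), with $y\in H^1$ and $n\in BV$ independent of $z_3$. If $\kappa=\infty$, then $n$ is constant. The energy $\cE_\kappa(y,n)$ is finite by \eqref{eq:Winf} and Lemma \ref{lem:W}(ii).

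For (ii), first let $\kappa<\infty$. Pass to a subsequence that realizes the lower limit, which we may assume finite. We may also assume that the slices $(y_h,n_h)(\cdot,z_3)$ converge to $(y,n)$ in $L^2(\omega)\times L^1(\omega)$ for a.e.\ $z_3$. The matrix $N=\nabla_hn_h(\nabla_hy_h)^{-1}$ satisfies $N\nabla'y_h=\nabla'n_h$. Hence
\[
\tilde\cI^h(y_h,n_h)\ge\min\{1,\kappa_h/\kappa\}\int_{-1/2}^{1/2}\int_\omega W_\kappa(\nabla'y_h,n_h,\nabla'n_h)\,dz'dz_3 .
\]
Fatou's lemma and Proposition \ref{prop:lb} give (ii). If $\kappa=\infty$, then $\kappa_h\ge1$ eventually, and the lower limit is at least $\cE_1(y,n)$. Since $n$ is constant, this equals $\cE_\infty(y,n)$ by Lemma \ref{lem:W}(ii).

Statement (iii) is Proposition \ref{prop:ub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Equicoercivity, and the condition $\partial_3y=0$, follow from the $L^2$ bound on $\nabla_hy_h$.

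Consider (b) and (c). The $\Gamma$-limit $\cE_\kappa$ is lower semicontinuous, and it is coercive in $n$ by Lemma \ref{lem:W}(ii). So the minima are attained. For the lower bound, choose $n_h$ with $\tilde\cI^h(y_h,n_h)\le\cI^h(y_h)+h$ and apply Theorem \ref{th:joint}(i) and (ii). For the upper bound, apply (iii) with a minimizing $n$.

For (a), let $g(F)=\min_nW_\infty(F,n)$, so that $g\le W_{2D}$. By Lemma \ref{lem:wrinkle}, applied in the variable $\ell_n^{-1/2}F$, every real-valued quasiconvex function below $W_{2D}$ lies below $W_\infty(\cdot,n)$ for each $n$. Therefore
\begin{equation}\label{eq:g}
W^{mem}=g^{qc}.
\end{equation}
The lower bound follows by discarding the Frank term and slicing as above.

Let $\cI^+$ be the upper $\Gamma$-limit of $\cI^h$ in $L^2$. It is lower semicontinuous. Add $\eps>0$ to $\kappa$ and to each of $k_1,k_2,k_3,k_{24}$. The new form $V+\eps|N|^2$ is positive definite, and the new energy dominates the old one for small $h$. The new tension $\sigma_\eps$ tends to $\sqrt{2\mu\kappa\gamma}=0$ as $\eps\to0$. If $n$ is constant on the squares of a grid, Theorem \ref{th:joint}(iii) and Lemma \ref{lem:W}(ii) give
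\[
\cI^+(y)\le\int_\omega W_\infty(\nabla y,n)\,dx+\sigma_\eps\tau_n(\omega).
\]
Let $\eps\to0$. For smooth $y$, choose $n$ on each square to minimize $W_\infty(\nabla y,\cdot)$ at one point of the square, and refine the grid. This gives $\cI^+(y)\le\int_\omega g(\nabla y)$. The inequality extends to all $y\in H^1(\omega,\R^3)$ by density. Taking lower semicontinuous envelopes and using \eqref{eq:g}, we get $\cI^+\le\cJ_0$. Recovery sequences have bounded energy, so they converge weakly in $H^1$.
\end{proof}

\subsection{Properties of the relaxed density}

From now on, $\gamma>0$ and $0<\kappa<\infty$ unless stated otherwise. We write $w=w_\kappa$, $W=W_\kappa$ and
\[
\Theta(F,B)=1+|F|^2+|B|.
\]
Testing \eqref{eq:w} with $N=B(F^TF)^{-1}F^T$ shows that, for $s\ge1$,
\begin{equation}\label{eq:wup}
w(F,n,B)\le C\big(s^2+|B|^2/s^2\big)\quad\text{if the singular values of $F$ lie in }[s/48,\,3s].
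\end{equation}

\begin{lemma}\label{lem:W}
There are constants $M_0$ and $C$, depending only on the material parameters, with the following properties.
\begin{enumerate}[(i)]
\item For $M\ge M_0$, the function $\hat w=\min\{w,M\Theta\}$ is continuous on $\cT$, and $W(\cdot,n,\cdot)=\hat w(\cdot,n,\cdot)^{qc}$.
\item $W(F,n,B)\ge W(F,n,0)=W_\infty(F,n)$ and $W(F,n,B)\ge\sigma\|B\|-3\mu/2$. Moreover, $C^{-1}\Theta-C\le W\le C\Theta$.
\item $|W(F,n,B)-W(F',n,B')|\le C\big(\Theta(F,B)+\Theta(F',B')\big)^{1/2}|F-F'|+\sigma|B-B'|_*$.
\item $|W(F,n,B)-W(F,n',\Pi_{n'}B)|\le C|n-n'|\,\Theta(F,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $w$ is continuous where $\rank F=2$, and it tends to $+\infty$ as $F$ degenerates. So $\hat w$ is continuous. Let $q\le w(\cdot,n,\cdot)$ be real-valued and quasiconvex. Apply Lemma \ref{lem:wrinkle} to $q(\cdot,B)$ with $G=s^2I$ and $s^2=\Theta(F,B)$. By \eqref{eq:wup}, $q\le M_0\Theta$. Thus $w$ and $\hat w$ have the same real-valued quasiconvex minorants.

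(ii) The functions $W_\infty(F,n)$ and $\sigma\|B\|-3\mu/2$ are convex in $(F,B)$. They lie below $w$, the second by Lemma \ref{lem:sigma}(i), and hence below $W$. Lemma \ref{lem:wrinkle}, applied in the variable $\ell_n^{-1/2}F$, gives $W(F,n,0)\le W_\infty(F,n)$. The bounds in terms of $\Theta$ follow from these inequalities, \eqref{eq:Winf} and (i).

(iii) Let $s^2=\Theta(F,B)+\Theta(F',B')$. Consider the box on which the entries of the first argument are at most $2s$, and those of the last argument, in a basis of $n^\perp$, are at most $2s^2$. On this box $0\le W\le Cs^2$. Convexity in each entry then gives
\begin{equation}\label{eq:lip}
|W(F,n,B)-W(F',n,B')|\le Cs|F-F'|+C|B-B'|.
\end{equation}
It remains to improve the last constant.

Fix unit vectors $b\perp n$ and $\xi\in\R^2$, and take $e,N$ from Lemma \ref{lem:sigma}(ii). Let $e'$ be a unit vector in the kernel of $N$, and put $F_\eps=e\otimes\xi+\eps e'\otimes\xi^\perp$. Then $F_\eps$ has rank two and $NF_\eps=b\otimes\xi$. Testing \eqref{eq:w} with $\sqrt t\,N$ gives
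\[
w(\sqrt t\,F_\eps,n,t\,b\otimes\xi)\le t(\sigma+C\eps^2)+C_\eps t^{-2}.
\]
The function $w$, and hence $W$, is even in $F$. By rank-one convexity and \eqref{eq:lip}, for $t\ge1$ and $\eps\le1$,
\[
W(0,n,t\,b\otimes\xi)\le W(\sqrt t\,e\otimes\xi,n,t\,b\otimes\xi)\le t(\sigma+C\eps)+C_\eps t^{-2}.
\]
Using \eqref{eq:lip} again and letting $\eps\to0$, we find
\[
\limsup_{t\to\infty}t^{-1}W(F,n,B+t\,b\otimes\xi)\le\sigma\quad\text{for all }F,B.
\]
The same holds for $-b$. The convex function $t\mapsto W(F,n,B+t\,b\otimes\xi)$ is therefore $\sigma$-Lipschitz. Apply this to the two terms of the singular value decomposition of $B-B'$.

(iv) For a rotation $R$ we have $w(RF,Rn,RB)=w(F,n,B)$, and the same holds for $W$. Choose $R$ with $Rn=n'$ and $|R-I|\le C|n-n'|$. Since $RB-\Pi_{n'}B=\Pi_{n'}(R-I)B$, the claim follows from (iii).
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lb}
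Let $(y_j,n_j)\in H^1(\omega,\R^3)\times W^{1,1}(\omega,\Sp)$ converge in $L^2\times L^1$ to $(y,n)\in H^1\times BV$. Then
\[
\liminf_{j\to\infty}\int_\omega W(\nabla y_j,n_j,\nabla n_j)\,dx\ge\cE_\kappa(y,n).
\]
\end{proposition}

The proof has four parts. Part 1 treats the singular terms, and Part 2 blows up at a regular point. The difficulty is that $|\nabla y_j|^2$ may concentrate on the set where $n_j$ is far from its limit. Part 3 removes this set, and Part 4 applies quasiconvexity.

\begin{proof}
By Lemmas \ref{lem:approx} and \ref{lem:W}, we may assume that $y_j$ and $n_j$ are smooth. We may also assume that the integrals converge to a finite limit, and that $W(\nabla y_j,n_j,\nabla n_j)\cL^2$ converges weakly$^*$ to a measure $\lambda$ on $\omega$. The measures $\cL^2$, $|D^cn|$ and $\cH^1|_{J_n}$ are mutually singular, so it suffices to bound $\lambda$ from below by each of the three parts of $\cE_\kappa$.

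\medskip\noindent Part 1. Let $\zeta:\Sp\to\R$ be $1$-Lipschitz for the distance $d$. By Lemma \ref{lem:W}(ii),
\[
\sigma|\nabla(\zeta\circ n_j)|\le W(\nabla y_j,n_j,\nabla n_j)+3\mu/2 .
\]
In the limit, $\sigma|D(\zeta\circ n)|\le\lambda+\frac{3\mu}2\cL^2$. Hence the singular part of $\sigma|D(\zeta\circ n)|$ is at most $\lambda$.

Let $p$ range over a countable dense subset of $\Sp$. The functions $\zeta(n)=p\cdot n$, together with Alberti's theorem, give $\sigma|D^cn|\le\lambda$. The functions $\zeta=d(\cdot,p)$ give $\sigma\,d(n^+,n^-)\cH^1|_{J_n}\le\lambda$.

\medskip\noindent Part 2. At a.e.\ $x_0\in\omega$, the density $\lambda_0=\frac{d\lambda}{d\cL^2}(x_0)$ is finite, $y$ is differentiable in the $L^2$ sense, and $n$ is differentiable in the $L^1$ sense. Fix such a point with $(F_0,n_0,B_0)=(\nabla y,n,\nabla n)(x_0)\in\cT$. We must show that $\lambda_0\ge W(F_0,n_0,B_0)$.

Let $\D_\theta$ be the disc of radius $\theta$ about $0$, and let $\D=\D_1$. Choose $\eps_j\to0$ such that $\lambda$ does not charge the circles of radius $\eps_j$ about $x_0$. After passing to a diagonal subsequence, the maps
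\[
u_j(x)=\frac{y_j(x_0+\eps_jx)-y(x_0)}{\eps_j},\qquad m_j(x)=n_j(x_0+\eps_jx)
\]
satisfy $u_j\to F_0x$ in $L^2(\D)$, $(m_j-n_0)/\eps_j\to B_0x$ in $L^1(\D)$, and
\begin{equation}\label{eq:blow}
\int_\D W(\nabla u_j,m_j,\nabla m_j/\eps_j)\,dx\to|\D|\lambda_0 .
\end{equation}
In particular, $g_j=\Theta(\nabla u_j,\nabla m_j/\eps_j)$ is bounded in $L^1(\D)$. The maps $v_j=\Pi_{n_0}m_j/\eps_j$ take values in $n_0^\perp$ and converge to $B_0x$ in $L^1(\D)$. In the rest of the proof, constants are independent of $j$.

\medskip\noindent Part 3. Fix $\theta<1$ and $\chi\in C_c^\infty(\D,[0,1])$ with $\chi=1$ on $\D_\theta$. The function $f_j=\chi|m_j-n_0|^2$ satisfies $\int|\nabla f_j|\le C\eps_j$. By the coarea formula and Sard's theorem, it has a regular value $t_j\in(\eps_j^{1/2},2\eps_j^{1/2})$ whose level set has length at most $C\eps_j^{1/2}$. This level set is a finite union of closed curves. So $\{f_j\ge t_j\}$ is covered by finitely many closed discs, centred in the support of $\chi$, with total radius at most $C\eps_j^{1/2}$.

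Apply Lemma \ref{lem:ball} to these discs, with $g_j$ extended by zero and $T=\frac14|\log\eps_j|$. We obtain disjoint discs $\Delta_i$ with
\begin{equation}\label{eq:discs}
\sum_iR_i\le C\eps_j^{1/4},\qquad\sum_iR_i\int_{\partial\Delta_i}g_j\,d\cH^1\le\frac C{|\log\eps_j|}.
\end{equation}
For large $j$ they lie in $\D$. On $\D_\theta\setminus\bigcup_i\Delta_i$ we have $|m_j-n_0|^2\le2\eps_j^{1/2}$.

In the disc $\Delta_i$, with centre $a_i$, replace $u_j$ by the cone over its boundary values:
\[
\tilde u_j(a_i+sR_i\xi)=\bar u+s\big(u_j(a_i+R_i\xi)-\bar u\big),\qquad0\le s\le1,\quad|\xi|=1 .
\]
Here $\bar u$ is the mean of $u_j$ on $\partial\Delta_i$. Define $\tilde v_j$ in the same way, and leave both maps unchanged outside the discs. Poincar\'e's inequality on the circle gives
\[
\int_{\Delta_i}\Theta(\nabla\tilde u_j,\nabla\tilde v_j)\,dx\le CR_i\int_{\partial\Delta_i}g_j\,d\cH^1 .
\]
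By \eqref{eq:discs}, the sum of these integrals tends to zero. The differences $\tilde u_j-u_j$ and $\tilde v_j-v_j$ vanish on each $\partial\Delta_i$, and $\max_iR_i\to0$. By Poincar\'e's inequality in the discs, we still have $\tilde u_j\to F_0x$ in $L^2$ and $\tilde v_j\to B_0x$ in $L^1$.

Now use Lemma \ref{lem:W}(iv) outside the discs, and $W\le C\Theta$ inside them. With \eqref{eq:blow}, we obtain
\begin{equation}\label{eq:frozen}
\limsup_{j\to\infty}\int_{\D_\theta}W(\nabla\tilde u_j,n_0,\nabla\tilde v_j)\,dx\le|\D|\lambda_0 .
\end{equation}

\medskip\noindent Part 4. Fix $\theta'<\theta$ and divide $\D_\theta\setminus\D_{\theta'}$ into $J$ annuli of equal width. On one of them, the integral of $\Theta(\nabla\tilde u_j,\nabla\tilde v_j)$ is at most $C/J$. Let $\zeta$ be a cut-off that decreases from $1$ to $0$ across this annulus. Test the quasiconvexity of $W(\cdot,n_0,\cdot)$ with $\zeta\,(\tilde u_j-F_0x,\tilde v_j-B_0x)$. Since $0\le W\le C\Theta$,
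\begin{align*}
|\D_\theta|\,W(F_0,n_0,B_0)\le{}&\int_{\D_\theta}W(\nabla\tilde u_j,n_0,\nabla\tilde v_j)\,dx+\frac CJ+C|\D_\theta\setminus\D_{\theta'}|\\
&+C_{J,\theta'}\big(\|\tilde u_j-F_0x\|_{L^2}^2+\|\tilde v_j-B_0x\|_{L^1}\big).
\end{align*}
Let $j\to\infty$, $J\to\infty$, $\theta'\to\theta$ and $\theta\to1$, in this order. By \eqref{eq:frozen}, $W(F_0,n_0,B_0)\le\lambda_0$.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proposition}\label{prop:ub}
Statement (iii) of Theorem \ref{th:joint} holds.
\end{proposition}

Lemma \ref{lem:CD} applies only to immersions. We first show that a smooth map can be turned into an immersion at the cost of the truncated density $\hat w$.

\begin{lemma}\label{lem:corr}
There is $M\ge M_0$, depending only on the material parameters, with the following property. For $(y,n)\in C^\infty(\bar\omega,\R^3\times\Sp)$ and $\eps>0$, there is $v\in C^\infty(\bar\omega,\R^3)$ with $\rank\nabla v=2$ on $\bar\omega$, $\|v-y\|_{L^\infty}\le\eps$, and
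\[
\int_\omega w(\nabla v,n,\nabla n)\,dx\le\int_\omega\hat w(\nabla y,n,\nabla n)\,dx+\eps .
\]
\end{lemma}

\begin{proof}
Write $\Theta=\Theta(\nabla y,\nabla n)$, and define the smooth function
\[
s=8\big(1+|\nabla y|^2+\sqrt{1+|\nabla n|^2}\,\big)^{1/2}.
\]
Then $|\nabla y|\le s/8$ and $\Theta\le s^2\le128\,\Theta$. Choose $M\ge M_0$ so that the bound in \eqref{eq:wup}, with this $s$ and $B=\nabla n$, is at most $M\Theta$. This choice does not depend on $y$ or $n$.

Let $\delta>0$. Below, $\eta$ and $C'$ denote positive constants that may depend on $y$ and $n$ but not on $\delta$. On the open set $U=\{x\in\omega:w(\nabla y,n,\nabla n)<M\Theta\}$ we have $|\partial_1y\times\partial_2y|\ge\eta$. Choose a finite union $K\subset U$ of disjoint closed squares, an open set $U'\subset K$ with $|U\setminus U'|<\delta$, and $\chi\in C^\infty(\bar\omega,[0,1])$ with $\chi=0$ on $U'$ and $\chi=1$ outside $K$.

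There is a smooth orthonormal frame $(a_1,a_2,a_3)$ on $\bar\omega$ such that
\[
a_2=\pi(\partial_2y),\qquad a_1=\pi(\Pi_{a_2}\partial_1y)\qquad\text{on }K.
\]
Indeed, these formulas define a map into $SO(3)$ on a slightly larger square around each square of $K$. That map is homotopic to the constant $I$, so it can be joined to $I$ in the collar.

We use the loop $L(t)=(\cos2t,\sin t)$. It has mean zero, satisfies $\frac12\le|L|\le\frac32$, and misses the ray $(-\infty,0]\times\{0\}$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:loop}
|(\alpha,0)+\beta L(t)|\ge c_0\alpha\qquad\text{for all }\alpha,\beta\ge0\text{ and all }t.
\end{equation}

First set
\[
u=y+\frac{s\chi}j\Big(\tfrac12\sin(2jx_1)\,a_1-\cos(jx_1)\,a_3\Big).
\]
Then $\partial_2u=\partial_2y+O(1/j)$, and
\[
p:=\partial_1u=\partial_1y+s\chi\big(\cos(2jx_1)\,a_1+\sin(jx_1)\,a_3\big)+O(1/j).
\]
For large $j$ we have $|p|\le\frac74s$ everywhere and $|p\times a_2|\ge s/3$ outside $K$. On $K$, $\Pi_{a_2}\partial_1y=\alpha a_1$ with $\alpha\ge\eta$, so \eqref{eq:loop} gives $|p\times a_2|\ge\eta$ there.

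The vectors $b_1=\pi(\Pi_{\pi(p)}a_2)$ and $b_2=\pi(p)\times b_1$ are therefore smooth on $\bar\omega$. Set
\[
v=u+\frac{s\chi}l\Big(\tfrac12\sin(2lx_2)\,b_1-\cos(lx_2)\,b_2\Big).
\]
With $j$ fixed and $l\to\infty$, we have $\partial_1v=p+o(1)$ and
\[
\partial_2v=\partial_2u+s\chi\big(\cos(2lx_2)\,b_1+\sin(lx_2)\,b_2\big)+o(1).
\]
On $K$, the component of $\partial_2y$ orthogonal to $p$ is $\alpha b_1$ with $\alpha=|\partial_2y||p\times a_2|/|p|\ge\eta$. So \eqref{eq:loop} applies again. Taking $j$ large and then $l$ large, we obtain $\|v-y\|_{L^\infty}\le\eps$, $|\nabla v|\le3s$, and
\[
|\partial_1v\times\partial_2v|\ge s^2/16\ \text{ outside }K,\qquad|\partial_1v\times\partial_2v|\ge\eta\ \text{ on }K .
\]

Outside $K$, the singular values of $\nabla v$ lie in $[s/48,3s]$. Thus $w(\nabla v,n,\nabla n)\le M\Theta=\hat w(\nabla y,n,\nabla n)$ on $\omega\setminus U$. On $U'$ we have $v=y$ and $w=\hat w$. On $U\setminus U'$ we have $w(\nabla v,n,\nabla n)\le C'$. Take $\delta=\eps/C'$.
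\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ub}]
Assume first that $\kappa<\infty$. Let $\cE^+(y,n)$ be the infimum of $\limsup_{h\to0}\tilde\cI^h(y_h,n_h)$ over smooth families converging to $(y,n)$ in $L^2\times L^1$. By a diagonal argument, this infimum is attained and $\cE^+$ is lower semicontinuous in $L^2\times L^1$. Families with bounded energy converge weakly in $H^1$. So it suffices to prove $\cE^+\le\cE_\kappa$.

\medskip\noindent Part 1. Let $y,n$ be smooth on $\bar\omega$, with $\rank\nabla y=2$. Let $c$ and $N$ be the smooth minimizers in \eqref{eq:w} at $(\nabla y,n,\nabla n)$, and set $b=Nc$. Then $b\perp n$ and $(\nabla n|b)=N(\nabla y|c)$. With $v$ from Lemma \ref{lem:CD}, put
\[
y_h(z)=v(z',hz_3),\qquad n_h(z)=\pi\big(n(z')+hz_3b(z')\big).
\]
We have $\det\nabla_hy_h=1$. Moreover, $\nabla_hy_h\to(\nabla y|c)$ and $\nabla_hn_h\to(\nabla n|b)$ uniformly. Hence $\cE^+(y,n)\le\int_\omega w(\nabla y,n,\nabla n)$.

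\medskip\noindent Part 2. By Part 1, Lemma \ref{lem:corr} and lower semicontinuity, $\cE^+(y,n)\le\int_\omega\hat w(\nabla y,n,\nabla n)$ for all smooth $y,n$.

\medskip\noindent Part 3. Let $y,n$ be smooth and $\eps>0$. For $\varphi,\psi\in C_c^\infty(Q,\R^3)$, the quantity
\[
\int_Q\hat w\big(\nabla y(x)+\nabla\varphi(\xi),\,n(x),\,\nabla n(x)+\Pi_{n(x)}\nabla\psi(\xi)\big)\,d\xi
\]
is continuous in $x\in\bar\omega$. By \eqref{eq:qc} and Lemma \ref{lem:W}, its infimum over $(\varphi,\psi)$ is the continuous function $W(\nabla y,n,\nabla n)(x)$. By compactness, there is a finite family of pairs $(\varphi,\psi)$ that contains an $\eps$-minimizer for every $x$.

On each square $x_i+Q/j\subset\omega$ of the grid of mesh $1/j$, take an $\eps$-minimizer $(\varphi_i,\psi_i)$ for $x_i$ from this family, and set
\[
y_j=y+\tfrac1j\varphi_i\big(j(x-x_i)\big),\qquad n_j=\pi\Big(n+\tfrac1j\psi_i\big(j(x-x_i)\big)\Big).
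\]
Leave $y,n$ unchanged elsewhere. These maps are smooth and converge uniformly to $y,n$. On the $i$-th square,
\[
\nabla y_j=\nabla y(x_i)+\nabla\varphi_i+O(1/j),\qquad\nabla n_j=\nabla n(x_i)+\Pi_{n(x_i)}\nabla\psi_i+O(1/j).
\]
Since $\hat w$ is uniformly continuous on compact sets,
\[
\limsup_{j\to\infty}\int_\omega\hat w(\nabla y_j,n_j,\nabla n_j)\,dx\le\int_\omega W(\nabla y,n,\nabla n)\,dx+\eps|\omega| .
\]
By Part 2, $\cE^+(y,n)\le\cE_\kappa(y,n)$ for smooth $y,n$.

\medskip\noindent Part 4. By density and Lemma \ref{lem:W}(iii), the same inequality holds for $y\in H^1$ and smooth $n$. For $n\in BV(\omega,\Sp)$, take $n_j$ from Lemma \ref{lem:approx}. Since $\nabla n_j=\Pi_{n_j}\nabla n_j$, Lemma \ref{lem:W}(iii) and (iv) give
\[
W(\nabla y,n_j,\nabla n_j)\le W(\nabla y,n,\nabla n)+C|n_j-n|\,\Theta(\nabla y,\nabla n)+\sigma|\nabla n_j-\nabla n|_* .
\]
The middle term tends to zero in $L^1$ by dominated convergence. Hence $\cE^+(y,n)\le\cE_\kappa(y,n)$.

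\medskip
Finally, let $\kappa=\infty$ and let $n$ be constant. Carry out the construction with the density $w_1$. Since $\hat w(F,n,B)\ge\hat w(F,n,0)$, we may take $\psi=0$ in Part 3. Part 2 does not change the director, and $b=0$ in Part 1. So $n_h\equiv n$, and the Frank term vanishes for any $\kappa_h$. The upper limit of the energies is at most $\cE_1(y,n)=\cE_\infty(y,n)$.
\end{proof}

\section{Effective energy}\label{sec:energy}

We now examine the bulk density $W_\kappa$ for $\gamma>0$ and $0<\kappa<\infty$. Call $(F,n)$ \emph{taut} if $G=F^T\ell_n^{-1}F$ is invertible and $\nabla\phi(G)=I-G^{-1}/\det G$ is positive definite. These are the states of biaxial tension.

Our most complete results concern the family
\begin{equation}\label{eq:two}
V(n,N)=|N|^2+(k_3-1)|Nn|^2,\qquad k_3>0,
\end{equation}
for which $k_1=k_2=k_{24}=1$. Write $F=n\otimes a+P$, with $a=F^Tn$ and $P=\Pi_nF$. For symmetric $2\times2$ matrices $A,S\ge0$ with $A+S>0$, let
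\[
\Psi(A,S,B)=\frac\mu2\phi\big(r^{1/3}(S+A/r)\big)+\kappa\Tr\big(B(S+A/k_3)^{-1}B^T\big),
\]
and define
\begin{equation}\label{eq:Wc}
W^c(F,n,B)=\inf\{\Psi(A,S,B):A\ge a\otimes a,\ S\ge P^TP,\ A+S>0\}.
\end{equation}

\begin{theorem}\label{th:energy}
\begin{enumerate}[(i)]
\item If $(F,n)$ is taut, then $W_\kappa=w_\kappa$ in a neighbourhood of $(F,n,0)$ in $\cT$.
\item Let $V$ be given by \eqref{eq:two}. Then $W_\kappa\ge W^c$, with equality wherever the infimum in \eqref{eq:Wc} can be restricted to $\rank A\le1$. If $k_3\ge r$, then $W_\kappa$ is convex in $(F,B)$, and
\[
W_\kappa(F,n,B)=\inf\{\Psi(a\otimes a,S,B):S\ge P^TP,\ S+a\otimes a>0\}\quad\text{on }\cT.
\]
\item Let $V$ be given by \eqref{eq:two} with $k_3<r$. Then $W_\kappa(\cdot,n,\cdot)$ is not polyconvex.
\end{enumerate}
\end{theorem}

Thus the expected sum of elastic and surface Frank energies is correct for a taut sheet with a slowly varying director. For large director gradients it fails, by Lemma \ref{lem:W}(ii). The threshold $k_3=r$ is also where the cheapest wall in \eqref{eq:gamma} changes from bend to splay or twist.

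\subsection{Convex bounds}

\begin{proof}[Proof of Theorem \ref{th:energy}(i)]
Let $V^*(Y)=\max\{2Y:N-V(n,N):N^Tn=0\}$. This is a quadratic form in $Y$. If $N^Tn=0$ and $NF'=B'$, then for every $Z\in\R^{3\times2}$,
\[
V(n,N)\ge2Z:B'-V^*(ZF'^T).
\]
Fix $(F,n,B)$ with $\rank F=2$. Let $Z$, with $Z^Tn=0$, be the Lagrange multiplier for the constraint $NF=B$ in \eqref{eq:w}. Then equality holds above for $(F',B')=(F,B)$ and the minimizing $N$. Also $|Z|\le C|B|$, locally uniformly in $(F,n)$.

Put $G=F^T\ell_n^{-1}F$. By the convexity of $\phi$,
\[
w(F',n,B')\ge\frac\mu2\Big(\phi(G)+\nabla\phi(G):(F'^T\ell_n^{-1}F'-G)\Big)+2\kappa Z:B'-\kappa V^*(ZF'^T),
\]
with equality at $(F,B)$. The right side is an affine function of $(F',B')$ plus a quadratic form in $F'$. Near a taut state, and for small $B$, this form is non-negative. The right side is then a convex minorant of $w$ that touches it at $(F,B)$. Hence $W=w$ at $(F,n,B)$.
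\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}(ii)]
With $\Lambda=I+(k_3-1)n\otimes n$ we have $V=|N\Lambda^{1/2}|^2$. The minimum in \eqref{eq:w} is therefore $\Tr(B(F^T\Lambda^{-1}F)^{-1}B^T)$, and
\[
w(F,n,B)=\Psi(a\otimes a,P^TP,B)\qquad\text{if }\rank F=2.
\]
The function $\Tr(BX^{-1}B^T)=\max_Z(2Z:B-Z^TZ:X)$ is jointly convex in $(X,B)$ and non-increasing in $X$. So $\Psi$ is convex. The constraints in \eqref{eq:Wc} define a convex set in $(A,S,F)$. Hence $W^c$ is convex in $(F,B)$. It is real-valued and lies below $w$, so $W^c\le W$.

Suppose that $(A,S)$ is admissible in \eqref{eq:Wc} and $A=a'\otimes a'$. Then $a=ta'$ with $|t|\le1$. By rank-one convexity,
\[
W(F,n,B)\le\max_\pm W(\pm n\otimes a'+P,n,B).
\]
Now apply Lemma \ref{lem:wrinkle} in the variable $P$, viewed as a $2\times2$ matrix with values in $n^\perp$. This gives
\begin{equation}\label{eq:Wupper}
W(F,n,B)\le\Psi(A,S,B)\qquad\text{for every admissible $(A,S)$ with }\rank A\le1 .
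\end{equation}
If $k_3\ge r$, replace any admissible $(A,S)$ by $\big(a\otimes a,\ S+(A-a\otimes a)/r\big)$. This preserves $S+A/r$ and does not decrease $S+A/k_3$. So it does not increase $\Psi$, and the formula follows.
\end{proof}

\subsection{Failure of polyconvexity}

\begin{proof}[Proof of Theorem \ref{th:energy}(iii)]
Identify $n^\perp$ with $\R^2$. Put $q(B)=W(0,n,B)$ and $\beta=r/k_3>1$. If $W(\cdot,n,\cdot)$ were polyconvex, so would be $q$. At each point, $q$ would then be supported by an affine function of $(B,\det B)$. Since $q$ has linear growth, the coefficient of $\det B$ would vanish, and $q$ would be convex. It therefore suffices to show that $q$ is not convex.

\medskip\noindent Part 1. In \eqref{eq:Wupper} take $F=0$, $A=\diag(r^{2/3},0)$ and $S=\diag(0,r^{-1/3})$. This gives
\[
q(\diag(b_1,b_2))\le\kappa r^{1/3}(b_1^2/\beta+b_2^2).
\]
The same bound holds with the two indices exchanged. The matrix $tI$ is the midpoint of $\frac{2t}{1+\beta}\diag(\beta,1)$ and $\frac{2t}{1+\beta}\diag(1,\beta)$. So convexity would imply $q(tI)\le4\kappa r^{1/3}t^2/(1+\beta)$. As $2/\sqrt\beta>4/(1+\beta)$, it is enough to prove
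\begin{equation}\label{eq:small}
\liminf_{t\to0}t^{-2}q(tI)\ge c_*:=2\kappa r^{1/3}/\sqrt\beta .
\end{equation}

\medskip\noindent Part 2. We need two pointwise bounds. The Frank term in $w$ is at least $C^{-1}|B|^2/|F|^2$, and the elastic term is at least $C^{-1}|F|^2$ for large $F$. Hence
\begin{equation}\label{eq:p1}
\hat w(F,n,B)\ge C^{-1}\min\{|B|,|B|^2\}.
\end{equation}

Next, let $G=F^T\ell_n^{-1}F$ and $X=P^TP+a\otimes a/k_3$. Then $r^{1/3}X=G+(\beta-1)r^{-2/3}a\otimes a$ and $r^{-2/3}a\otimes a\le G$. It follows that $\det(r^{1/3}X)\le\beta\det G$. Therefore
\[
\kappa\Tr(BX^{-1}B^T)\ge\frac{2\kappa|\det B|}{\sqrt{\det X}}\ge\frac{c_*|\det B|}{\sqrt{\det G}} .
\]
For $\delta\in(0,1)$, the function $\phi$ is bounded away from zero on $\{\det G\ge(1-\delta)^{-2}\}$. So there is $c_\delta>0$ such that
\begin{equation}\label{eq:p2}
\hat w(F,n,B)\ge\min\{c_\delta,\ (1-\delta)c_*|\det B|\}.
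\end{equation}

\medskip\noindent Part 3. Let $t_j\to0$ realize the lower limit $L$ in \eqref{eq:small}. It is finite by Part 1. By \eqref{eq:qc}, there are $\varphi_j,\psi_j\in C_c^\infty(Q)$ such that $B_j=I+\nabla\psi_j$ satisfies
\[
t_j^{-2}\int_Q\hat w(\nabla\varphi_j,n,t_jB_j)\,dx\to L.
\]
Split $\nabla\psi_j=X_j+Y_j$, where $X_j$ is the part on $\{|B_j|\le1/t_j\}$. By \eqref{eq:p1}, $\|X_j\|_{L^2}\le C$ and $\|Y_j\|_{L^1}\le Ct_j$. Along a subsequence, $\nabla\psi_j\rightharpoonup\nabla\psi$ in $L^1$ with $\psi\in H_0^1(Q,\R^2)$, and $B_j$ generates a Young measure $\nu_x$ with barycentre $I+\nabla\psi$.

We now use a standard projection argument (cf.\ \cite{Kri}). Let $\mathcal P$ be the orthogonal projection of $L^2(\R^2)$ onto gradient fields. It is a composition of Riesz transforms and is of weak type $(1,1)$ \cite{Ste}. Hence $\nabla\psi_j-\mathcal PX_j=\mathcal PY_j\to0$ in measure. So $\nu_x$ is also generated by the gradients $I+\mathcal PX_j$, which are bounded in $L^2(Q)$.

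Such a Young measure satisfies Jensen's inequality for every quasiconvex function with at most quadratic growth \cite{KP}, and in particular for $|\det|$. Since $c_\delta/t_j^2\to\infty$, \eqref{eq:p2} yields
\[
L\ge(1-\delta)c_*\int_Q\langle\nu_x,|\det|\rangle\,dx\ge(1-\delta)c_*\int_Q\det(I+\nabla\psi)\,dx=(1-\delta)c_* .
\]
Letting $\delta\to0$ proves \eqref{eq:small}.
\end{proof}

\section{Dependence on the Frank modulus}\label{sec:dep}

The last result shows that the limits in Theorem \ref{th:main} are all different.

\begin{theorem}\label{th:sharp}
Let $\gamma>0$ and $r\ne1$. There is a piecewise affine $y$ for which $\kappa\mapsto\cJ_\kappa(y)$ is strictly increasing on $[0,\infty]$. Consequently, $\cI^h$ $\Gamma$-converges if and only if $\kappa_h$ has a limit in $[0,\infty]$, and it $\Gamma$-converges to $\cJ_0$ if and only if $\kappa_h\to0$.
\end{theorem}

Before the proof, we note a qualitative difference between $\kappa=0$ and $\kappa>0$ when $r>1$. By Lemma \ref{lem:W}(ii), for every $\kappa>0$ an affine map has energy
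\[
\cJ_\kappa(Fx)=|\omega|\,g(F),\qquad g(F)=\min_nW_\infty(F,n).
\]
Stripe domains therefore no longer lower the energy of a homogeneous deformation. For $F=\lambda(e_1|e_2)$ with $\lambda$ large, \eqref{eq:Winf} and \cite[Theorem 5.1]{CPB} give
\[
g(F)=\tfrac\mu2r^{1/3}(1+r^{-1})\lambda^2+O(1),\qquad W^{mem}(F)=\mu r^{-1/6}\lambda^2+O(1).
\]
So $g\ne g^{qc}$, by \eqref{eq:g}. Since $\cJ_\kappa$ is lower semicontinuous, it cannot be of the form $\int_\omega f(\nabla y)$. The director cannot be eliminated locally.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For any $y\in H^1(\omega,\R^3)$, $\cJ_\kappa(y)$ is non-decreasing in $\kappa$. It is concave on $(0,\infty)$, because it is an infimum of lower limits of affine functions of $\kappa$.

Moreover, $\cJ_\kappa(y)\to\cJ_\infty(y)$ as $\kappa\to\infty$. Indeed, by Lemma \ref{lem:W}(ii), minimizing directors $n_\kappa$ satisfy $\sigma|Dn_\kappa|(\omega)\le C$. So they converge in $L^1$ to a constant along a subsequence, while $\cJ_\kappa(y)\ge\int_\omega W_\infty(\nabla y,n_\kappa)$.

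A concave non-decreasing function that is constant on an interval stays constant to the right of it. Hence it suffices to find $y$ with $\cJ_\kappa(y)<\cJ_\infty(y)$ for all $\kappa\in(0,\infty)$.

Cut $\omega$ into two non-empty open parts $\omega_1,\omega_2$ by a line $x_1=\text{const}$. Let $y$ be continuous, with $\nabla y=\lambda F_i$ on $\omega_i$, where
\[
F_1=(e_1|2e_2),\qquad F_2=(e_1+e_2+e_3|2e_2)
\]
and $(e_1,e_2,e_3)$ is the standard basis. The eigenvectors of $F_1F_1^T$ are the coordinate axes, and none of them is an eigenvector of $F_2F_2^T$.

For large $\lambda$, the pair $(\lambda F_i,n)$ is taut for every $n$. So $W_\infty(\lambda F_i,n)=w(\lambda F_i,n,0)$ by Theorem \ref{th:energy}(i). As $\lambda\to\infty$,
\[
\lambda^{-2}W_\infty(\lambda F_i,n)\to\tfrac\mu2r^{1/3}\big(|F_i|^2-(1-r^{-1})|F_i^Tn|^2\big)\quad\text{in }C^1(\Sp).
\]
Since $r\neq1$, the critical points of the limit are the eigenvectors of $F_iF_i^T$. We may thus fix $\lambda$ so that the two functions $W_\infty(\lambda F_i,\cdot)$ have no common critical point.

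Let $n_0$ be a minimizer for $\cJ_\infty(y)$. For some $i$ there is a direction $b\perp n_0$ along which $W_\infty(\lambda F_i,\cdot)$ has negative derivative at $n_0$. Take a non-zero $\chi\in C_c^\infty(\omega_i)$ with $\chi\ge0$, and put $n_t=\pi(n_0+t\chi b)$. The Frank term in $w_\kappa$ is quadratic in $\nabla n_t$. Hence, for some $\eta>0$,
\[
\cJ_\kappa(y)\le\int_\omega w_\kappa(\nabla y,n_t,\nabla n_t)\,dx=\cJ_\infty(y)-\eta t+O(t^2).
\]
The right side is less than $\cJ_\infty(y)$ for small $t>0$.

Finally, if $\kappa_h$ has two cluster points in $[0,\infty]$, Theorem \ref{th:main} gives two subsequences with different $\Gamma$-limits.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:approx}}

Extend $n$ to a map in $BV(\R^2,\R^3)$ with $|Dn|(\partial\omega)=0$ \cite[Proposition 3.21]{AFP}. Let $n_\eps=\rho_\eps*n$, where $\rho$ is a standard mollifier, and fix $\eta\in(0,\frac12)$. The set $n_\eps(\bar\omega)$ is null in $\R^3$. So for a.e.\ $a$ with $|a|<\eta$, the map
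\[
n_{\eps,a}=\pi(n_\eps-a)
\]
is smooth on $\bar\omega$. It satisfies $|n_{\eps,a}-n|\le2(|n_\eps-n|+\eta)$ a.e. Below, $\fint da$ denotes the average over $|a|<\eta$. It suffices to show that
\begin{equation}\label{eq:goal}
\limsup_{\eta\to0}\ \limsup_{\eps\to0}\ \fint\int_\omega|\nabla n_{\eps,a}-\nabla n|_*\,dx\,da\le\tau_n(\omega).
\end{equation}
We can then choose $a$ no worse than the average and take a diagonal sequence.

Let $f(u,X)=\fint|\nabla\pi(u-a)X|_*\,da$. Since $\nabla\pi$ is locally integrable in $\R^3$, $f$ is continuous and $f(u,X)\le C_\eta|X|$. It is convex and positively $1$-homogeneous in $X$. With $D^sn$ the singular part of $Dn$, write
\[
\nabla n_{\eps,a}-\nabla n=\big[\nabla\pi(n_\eps-a)(\rho_\eps*\nabla n)-\nabla n\big]+\nabla\pi(n_\eps-a)(\rho_\eps*D^sn).
\]

Consider the bracket. We have $\rho_\eps*\nabla n\to\nabla n$ in $L^1$, $n_\eps\to n$ a.e., and $\nabla\pi(n)\nabla n=\nabla n$. By dominated convergence, its contribution to \eqref{eq:goal} tends, as $\eps\to0$, to
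\[
\int_\omega\fint\big|\big(\nabla\pi(n-a)-\nabla\pi(n)\big)\nabla n\big|_*\,da\,dx\le C\eta\int_\omega|\nabla n|\,dx .
\]

For the remaining term, let $X=dD^sn/d|D^sn|$. By Jensen's inequality and Fubini's theorem, its contribution is at most
\[
\int_{\R^2}\int_{\R^2}\rho(\zeta)\,1_\omega(x+\eps\zeta)\,f\big(n_\eps(x+\eps\zeta),X(x)\big)\,d\zeta\,d|D^sn|(x).
\]
We pass to the limit $\eps\to0$ by dominated convergence. Points outside $\omega$ contribute nothing.

For $|D^cn|$-a.e.\ $x\in\omega$, the value $n_\eps(x+\eps\zeta)$ tends to the approximate limit of $n$ at $x$, which lies in $\Sp$. Also $|X(x)|_*=1$ by Alberti's theorem. The Cantor part therefore contributes at most $(1-\eta)^{-1}|D^cn|(\omega)$.

For $x\in J_n$,
\[
n_\eps(x+\eps\zeta)\to n^-+H(\zeta\cdot\nu)(n^+-n^-),\qquad H(t)=\int_{\{\zeta'\cdot\nu<t\}}\rho(\zeta')\,d\zeta' .
\]
Under the probability measure $\rho\,d\zeta$, the variable $H(\zeta\cdot\nu)$ is uniformly distributed on $[0,1]$. The jump part therefore contributes
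\[
\int_{J_n}\fint\int_0^1\Big|\frac{d}{dt}\pi\big(n^-+t(n^+-n^-)-a\big)\Big|\,dt\,da\,d\cH^1
=\int_{J_n}\fint d\big(\pi(n^+-a),\pi(n^--a)\big)\,da\,d\cH^1 .
\]
Here we used that $\pi$ maps a segment whose line misses the origin monotonically onto a shortest geodesic. The last integrand is bounded by $C|n^+-n^-|$ and tends to $d(n^+,n^-)$ as $\eta\to0$. This proves \eqref{eq:goal}. \qed

\end{document}
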